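# The topology of the phase diagram of complex random matrix models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertola, Bleher, Gharakhloo, McLaughlin and Tovbis proved that the regular $q$-cut regimes of a complex polynomial external field are open. We describe these regimes globally, in every degree and for every class of contours joining two sectors. We give an explicit finite polyhedral model of the whole phase diagram, find all possible masses and gap periods, and compute the homotopy type of every regime. For the Hermitian model of degree $2p$, the $q$-cut regime is contractible if $q\le p$. If $p<q\le 2p-1$, it is homotopy equivalent to a nonempty wedge of spheres of dimension $2p-1-q$.

## 1. Introduction

### Setting

Fix $N\ge3$ and let
$$V_t(z)=\frac{z^N}{N}+\sum_{j=1}^{N-1}\frac{t_jz^j}{j},\qquad t\in\mathbb C^{N-1}.$$
Let $\Omega$ be the set of $2N$-th roots of unity. We regard them both as directions at infinity and as the vertices of a convex polygon. Call $\omega\in\Omega$ a *hill* if $\omega^N=1$ and a *valley* if $\omega^N=-1$.

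Fix hills $\alpha\ne\beta$. A *contour* is a simple piecewise $C^1$ curve that comes from infinity in a closed subsector of $|\arg(z/\alpha)|<\pi/2N$ and goes to infinity in a closed subsector of $|\arg(z/\beta)|<\pi/2N$.

The points $\alpha,\beta$ cut the unit circle into two open arcs. The one to the left of the contours is called *upper* ($+$), and the other *lower* ($-$). Let $u_\pm$ be the numbers of hills on them, so that $u_++u_-=N-2$. The Hermitian model is the case $N=2p$, $\alpha=-1$, $\beta=1$, $u_\pm=p-1$.

By Kuijlaars and Silva [KS, Theorems 2.3 and 2.4] (see also [BBGMT, §2.2]), some contour $\Gamma$ maximizes
$$\min_{\mu}\Big(\iint\log\frac1{|z-s|}\,d\mu(z)\,d\mu(s)+\int\operatorname{Re}V_t\,d\mu\Big),$$
where $\mu$ ranges over probability measures on $\Gamma$. The minimizing measure $\mu_t$ does not depend on the maximizer $\Gamma$. It has the following properties.

- The function $Q_t(z)=\big(V_t'(z)-2\int\frac{d\mu_t(s)}{z-s}\big)^2$ is a monic polynomial of degree $2N-2$. We write $\sqrt{Q_t}$ for the expression in brackets.
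- The support $J_t$ is a finite union of arcs that join zeros of $Q_t$ and along which $Q_t\,dz^2<0$. On them $d\mu_t=|Q_t|^{1/2}|dz|/2\pi$.
- For a constant $\ell_t$, the function $h_t(z)=\operatorname{Re}V_t(z)-2\int\log|z-s|\,d\mu_t(s)-\ell_t$ vanishes on $J_t$ and is nonnegative on $\Gamma$.

As in [BBGMT], the *regular $q$-cut regime* $\mathcal O_q$ is the set of $t$ such that:

1. $J_t$ consists of $q$ disjoint arcs, called the cuts;
2. their endpoints are simple zeros of $Q_t$, and $Q_t$ has no other zero on $J_t$;
3. some contour $\Gamma\supset J_t$ has $h_t>0$ on $\Gamma\setminus J_t$.

Necessarily $q\le N-1$. List the cuts in order along $\Gamma$ as $J_1,\dots,J_q$, with $J_k$ running from $a_k$ to $b_k$. The *masses* and *gap periods* are the real numbers
$$m_k=\mu_t(J_k)\quad(1\le k\le q),\qquad \delta_k=i\int_{b_k}^{a_{k+1}}\sqrt{Q_t}\,dz\quad(1\le k\le q-1).$$
The integrals are taken along $\Gamma$. We show in §5 that these numbers do not depend on $\Gamma$.

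### Previous results

The main theorem of [BBGMT] is that $\mathcal O_q$ is open. Another proof of openness is in Bertola–Tovbis [BT, Lemma 4.2].

Bertola and Mo [BM] constructed the relevant spectral curves by gluing strips and half-planes. Bertola [Be] showed that the potential and the total mass are local coordinates on the cells of generic curves, and studied deformations from one cell to another. For real fields, Kuijlaars and McLaughlin [KM] proved that regularity is generic.

The global descriptions of the regimes that I know concern families with one complex parameter: the cubic [BDY, BBDY] and the even quartic [BT, BGM].

### New results

Let $\Delta_q=\{m\in(0,\infty)^q:\sum m_k=1\}$ and
$$D_q=\big\{\delta\in\mathbb R^{q-1}:\ \#\{k:\delta_k\ge0\}\le u_+,\ \ \#\{k:\delta_k\le0\}\le u_-\big\}.$$

**Theorem 1.** *Let $1\le q\le N-1$ and $n=q-1$.*

*(a) The set $\mathcal O_q$ is open and nonempty. Its image under $(m,\delta)$ is exactly $\Delta_q\times D_q$.*

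*(b) The map $\delta:\mathcal O_q\to D_q$ is a homotopy equivalence.*

*(c) If $n\le\max(u_+,u_-)$, then $\mathcal O_q$ is contractible. Otherwise it is homotopy equivalent to a wedge of $\kappa\ge1$ spheres of dimension $N-1-q$. Here $\kappa$ is the number of permutations of $n$ letters with descent set $\{n-u_-,\dots,u_+\}$. In particular, $\mathcal O_q$ is connected for $q\le N-2$.*

*(d) For $q=N-1$, the map $t\mapsto(t_{N-1},m,\delta)$ is a homeomorphism from $\mathcal O_q$ onto $\mathbb C\times\Delta_q\times D_q$. So $\mathcal O_{N-1}$ has $\binom{N-2}{u_+}$ components, each an open cell.*

For the Hermitian model this gives the following table.

| Degree | Contractible regimes | Other regimes |
|---|---|---|
| 4 | $q\le2$ | $\mathcal O_3$: 2 cells |
| 6 | $q\le3$ | $\mathcal O_4\simeq S^1$; $\mathcal O_5$: 6 cells |
| 8 | $q\le4$ | $\mathcal O_5\simeq S^2$; $\mathcal O_6\simeq\bigvee_{11}S^1$; $\mathcal O_7$: 20 cells |

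The proof rests on a model of the entire parameter space, singular points included. Give $\Omega$ three *colours*: hill, upper valley and lower valley. A *chord* is a side or a diagonal of the polygon. A chord *splits* a set $S\subset\Omega$ if it has no endpoint in $S$ and $S$ has points on both sides of it. The partition of $\Omega$ into singletons is called *trivial*.

Define a finite simplicial complex $K$. Its vertices are

- the diagonals whose two ends have different colours, and
- the nontrivial noncrossing partitions of $\Omega$ with monochromatic blocks.

A set of vertices is a simplex if its diagonals do not cross, its partitions form a chain under refinement, and none of its diagonals splits a block of one of its partitions.

Let $\mathcal K$ be the cone of nonnegative functions $x$ on the vertices whose support is a simplex or is empty. Let $2\pi M(x)$ be the total weight of the diagonals joining two valleys, and put $\mathcal K_1=\{x\in\mathcal K:M(x)=1\}$.

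**Theorem 2.** *There is a homeomorphism from $\{t:t_{N-1}=0\}$ onto $\mathcal K_1$, given by (2) below. It maps each regime onto a union of cells $\{x\in\mathcal K_1:\operatorname{supp}x=\sigma\}$, which are listed by Lemma 8. Moreover, $Q_t$ depends continuously on $t$ on all of $\mathbb C^{N-1}$.*

Translations of $z$ identify $\mathbb C^{N-1}$ with $\mathbb C\times\{t_{N-1}=0\}$. They preserve regularity, masses and gap periods, so nothing is lost by taking $t_{N-1}=0$.

**Theorem 3.** *The singular set $\mathbb C^{N-1}\setminus\bigcup_q\mathcal O_q$ has Hausdorff dimension $2N-3$. In particular, the regular parameters are dense and have full measure.*

Theorems 1 and 2 are the main contribution. Theorem 3 completes the picture by a dimension count close in spirit to [Be, §4]. Our proofs do not use the openness theorem of [BBGMT].

Two borrowed ideas should be credited. Noncrossing partitions have been used to encode level sets of polynomials [MSS, DM]. The proof of Lemma 5 is an elementary case of the subharmonicity of the distance between harmonic maps to a tree [GS].

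## 2. Tools

### Quadratic differentials

Let $Q$ be monic of degree $2N-2$. A trajectory is *horizontal* if $Q\,dz^2>0$ along it, and *vertical* if $Q\,dz^2<0$. It is *generic* if it does not end at a zero. Lengths are measured in the metric $|Q|^{1/2}|dz|$. Away from the zeros, $\xi$ denotes a local branch of $\operatorname{Re}\int\sqrt Q\,dz$.

We use the following standard facts [Str]. A generic horizontal trajectory is a properly embedded line whose ends are asymptotic to two distinct directions of $\Omega$. It therefore determines a chord. These trajectories fill $2N$ half-planes, one for each side, and finitely many strips. The strips correspond to distinct noncrossing diagonals. Let $\lambda(e)$ be the width of the strip of the diagonal $e$, or $0$ if there is none.

In the same way, the vertical trajectories give weights $\lambda^*$ on noncrossing diagonals of the polygon $\Omega^*=e^{i\pi/2N}\Omega$. The leaf space $T$ of the vertical foliation is the metric tree dual to $\lambda^*$. It has a finite edge for each vertical strip and a ray for each $\omega\in\Omega$. A generic horizontal trajectory with ends $\omega,\omega'$ projects isometrically onto the line of $T$ joining the corresponding rays.

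Call $Q$ *centred* if its zeros sum to $0$.

**Proposition 4.** *The map $Q\mapsto(\lambda,\lambda^*)$ is a homeomorphism from the monic centred polynomials of degree $2N-2$ onto the space of all pairs of nonnegatively weighted noncrossing systems of diagonals of $\Omega$ and $\Omega^*$.*

*Proof.* Bijectivity is the theorem of Au and Wan [AW]; see also [DGT, §3]. We include the argument for continuity.

Under small changes of $Q$ and of its initial point, a generic trajectory stays generic and keeps its asymptotic directions. Applied to compact transversals, this shows that each $\lambda^*(e^*)$ is lower semicontinuous in $Q$. Fix a point $z_\omega$ in each vertical half-plane. Its distance $r_\omega$ to the boundary of that half-plane is lower semicontinuous for the same reason.

The distance in $T$ between $z_\omega$ and $z_{\omega'}$ is
$$r_\omega+r_{\omega'}+\sum_{e^*\text{ separating }\omega,\omega'}\lambda^*(e^*)=\inf_{\gamma}\int_\gamma|\operatorname{Re}(\sqrt Q\,dz)|,$$
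where $\gamma$ ranges over paths between the two points. The right side is upper semicontinuous in $Q$. Hence every summand on the left is continuous. The same argument applies to $\lambda$.

Replacing $Q(z)$ by $\rho^{2-2/N}Q(\rho^{-1/N}z)$ multiplies all weights by $\rho$. Only $z^{2N-2}$ has all weights zero. So the map is proper, and hence a homeomorphism. ∎

### Posets

A finite poset $Y$ is given the topology of its order complex $|Y|$. We use three standard facts. The first two are in [Qu, §1].

- **(P1)** Pointwise comparable order-preserving maps are homotopic. In particular, a poset with a least or greatest element is contractible.
- **(P2)** An order-preserving map $f:Y\to Z$ is a homotopy equivalence if all the sets $f^{-1}(Z_{\le z})$ are contractible, or if all the sets $f^{-1}(Z_{\ge z})$ are.
- **(P3)** Let $Y$ be an upward closed set of simplices of a finite complex. The union of their interiors deformation retracts onto $|Y|$, viewed inside the barycentric subdivision.

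## 3. Landscapes

Consider a continuous function $h:\mathbb C\to\mathbb R$, a monic polynomial $Q$ of degree $2N-2$, and a set $J$. We assume that $J$ is a finite, possibly empty, union of vertical trajectories joining zeros of $Q$, endpoints included. Suppose that:

- **(L1)** $h$ is harmonic off $J$, with $(2\partial h)^2=Q$ there, and $h=\operatorname{Re}z^N/N+O(|z|^{N-1})$ at infinity.
- **(L2)** Near each point of $J$ that is not a zero of $Q$, we have $J=\{\xi=0\}$ and $h=-|\xi|$.

Put $H=|h|$ and $X=\{h=0\}$. The function $H$ is subharmonic and constant on vertical trajectories. So $X$ is a graph, with $2N$ ends at infinity by (L1). Its vertices are the zeros of $Q$ on $X$, and a zero of order $\nu$ has degree $\nu+2$. By the maximum principle $X$ has no cycle, and hence no bounded component.

The components of $\mathbb C\setminus X$, called *faces*, are therefore simply connected. A face is a *land* if $h>0$ on it and a *sea* if $h<0$. Two faces are *adjacent* if they share an edge of $X$.

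Let $c\ge0$. Outside a large disc, $\{H>c\}$ has $2N$ components, one containing the tail of each ray $\mathbb R_+\omega$. Every component of $\{H>c\}$ in $\mathbb C$ is unbounded, by the maximum principle. So these components are identified with the blocks of a noncrossing partition $P(c)$ of $\Omega$. In particular, we identify the faces with the blocks of $P(0)$.

The partition $P(c)$ gets finer as $c$ increases, and is right-continuous in $c$. The function $H$ descends to $T$, and the compact subtree spanned by the zeros separates all the rays. So $P(c)$ is trivial once $c$ is at least the maximum of $H$ on that subtree.

We call $h$ a *landscape* if it also satisfies:

- **(L3)** Every face is monochromatic, and the faces on the two sides of any edge of $X$ have different colours.

**The function $h_t$ is a landscape.** Condition (L1) is clear. Near a point of $J_t$ where $Q_t\ne0$, we have $h_t=\pm\xi$ on each side. Since $\Delta h_t=-4\pi\mu_t$ is negative and nonzero there, (L2) holds. A maximizing contour contains $J_t$ and meets no sea. So each sea lies on one side of it, and the two seas along an arc of $J_t$ lie on opposite sides. Every other edge of $X$ separates a land from a sea. This gives (L3).

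Conversely, given a landscape, let $\mu=|Q|^{1/2}|dz|/2\pi$ on $J$, and call $\mu(J)$ its *mass*. By (L2), the continuous function $h+2\int\log|z-s|\,d\mu(s)$ is harmonic off a finite set, and hence everywhere. So
$$h=\operatorname{Re}V_t-2\int\log|z-s|\,d\mu(s)+\text{const}\tag{1}$$
for a unique $t$.

Here $V_t'$ is the polynomial part of $\sqrt Q=2\partial h$ at infinity. Thus $t$ is a polynomial function of the coefficients of $Q$, and $Q$ is centred exactly when $t_{N-1}=0$. In that case we call the landscape centred.

If the mass is positive, $\sqrt Q$ has a nonzero residue at infinity. So $Q$ has a zero of odd order. By (L1), every zero of odd order lies on $J$.

**Lemma 5.** *The function $h_t$ is the only landscape of mass $1$ with potential $V_t$.*

*Proof.* For a landscape and a colour $j$, let $f^j=H$ on the faces of colour $j$ and $f^j=-H$ elsewhere. By (L3), near an interior point of an edge of $X$ the function $f^j$ equals $\pm\xi$ or $-|\xi|$. The finitely many vertices are removable. So $f^j$ is superharmonic on $\mathbb C$, and it is harmonic where $H>0$.

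Let $h_1,h_2$ be two landscapes of mass $1$ with potential $V_t$. Put $\rho=\max_j|f_1^j-f_2^j|$. This equals $|H_1-H_2|$ where the colours agree and $H_1+H_2$ elsewhere.

Take a point where $\rho>0$, with $H_1\ge H_2$, say. Then $H_1>0$ there. Let $j$ be the colour of the point for $h_1$. Nearby, $f_1^j-f_2^j$ is a subharmonic minorant of $\rho$, with equality at the point. The sub-mean-value inequality for $\rho$ follows, and it is trivial where $\rho=0$. So $\rho$ is subharmonic.

Near infinity, a point where both functions are negative belongs to the same valley for both. So $\rho=|h_1-h_2|$ there, and this is bounded by (1). Hence $\rho$ is constant. Then $h_1-h_2$ is constant near infinity, and $Q_1=Q_2$. Both functions vanish at a zero of odd order. So $\rho\equiv0$ and $h_1=h_2$. ∎

## 4. The polyhedral model

The *data* $x=x(h)$ of a landscape are
$$x(e)=\lambda(e),\qquad x(P)=\text{length of }\{c\ge0:P(c)=P\},\tag{2}$$
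for diagonals $e$ and nontrivial partitions $P$.

Let $e^*$ be a diagonal of $\Omega^*$. Let $\nu_P(e^*)$ count the pairs $(B,I)$ such that $B$ is a block of $P$, $I$ is a maximal cyclic interval of $\Omega\setminus B$, and $e^*$ separates $I$ from $\Omega\setminus I$.

**Lemma 6.** *Let $h$ be a landscape with data $x$.*

*(i) Every generic horizontal trajectory crosses $X$ exactly once, and $x\in\mathcal K$.*

*(ii) The total length of the edges between two faces is the total weight of the chords joining them, where sides have weight $\infty$. In particular, the mass is $M(x)$.*

*(iii) $\lambda^*=\sum_Px(P)\,\nu_P$.*

*Proof.* Along a horizontal trajectory with arclength $s$, the function $H$ has slope $\pm1$. The slope changes only where $H=0$. So the trajectory meets $X$ at most once, and $H=|s-s_0|$ if the trajectory is generic.

The two ends of a generic trajectory thus lie in the two faces beside the crossing point. They have different colours by (L3). A component of $\{H>c\}$ that contains neither end misses the trajectory, so it lies on one side. Hence the chord of the trajectory splits no block of $P(c)$. This proves (i).

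All but finitely many points of $X$ lie on generic horizontal trajectories. Length along $X$ is the transverse measure of these trajectories. This proves (ii).

For all but finitely many $c>0$, the level set $\{H=c\}$ consists of generic vertical trajectories. These are the boundary lines of the components of $\{H>c\}$. The component with block $B$ has one boundary line cutting off each maximal interval of $\Omega\setminus B$. The transverse measure of the vertical foliation is $|dH|$, so integration over $c$ gives (iii). ∎

**Lemma 7.** *Every $x\in\mathcal K$ is the data of a centred landscape.*

*Proof.* We first build the tree $T$ with its height function, and then pull the height back to the plane.

Let $P_1,\dots,P_r$ be the partitions in $\operatorname{supp}x$, from coarsest to finest, and let $P_{r+1}$ be trivial. Put $c_0=0$, $c_i=c_{i-1}+x(P_i)$ for $1\le i\le r$, and $c_{r+1}=\infty$.

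Choose small numbers $\varepsilon_1>\dots>\varepsilon_{r+1}>0$. For each $i$ and each block $B$ of $P_i$, take the $\varepsilon_i$-neighbourhood of the convex hull of $B$ in the closed unit disc. These neighbourhoods are disjoint for fixed $i$ and nested as $i$ varies. The neighbourhood of $B$ is bounded by one cross-cut for each maximal interval of $\Omega\setminus B$. We say that these cross-cuts have *level* $i$.

Let $T$ be the planar tree dual to all the cross-cuts. Identify an edge of level $i$ with the interval from $c_{i-1}$ to $c_i$, with $c_i$ on the inner side. A region lying in exactly $i$ neighbourhoods receives the value $c_i$ from each of its edges. So we obtain a metric tree with $2N$ rays and a continuous function $H:T\to[0,\infty)$.

For $c_{i-1}\le c<c_i$, the components of $\{H>c\}$ correspond to the blocks of $P_i$. After erasing vertices of degree two, $T$ is the tree dual to $\lambda^*:=\sum x(P)\nu_P$.

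Let $\omega\omega'$ be a side, or a diagonal in $\operatorname{supp}x$. Its ends have different colours, and it splits no block. So exactly two cross-cuts of each level separate $\omega$ from $\omega'$, one for the block of $\omega$ and one for the block of $\omega'$. Hence
$$H=|s-s_0|\quad\text{along the line of $T$ from $\omega$ to $\omega'$.}\tag{3}$$

By Proposition 4, there is a centred $Q$ with horizontal weights $x(e)$ and vertical weights $\lambda^*$. Pull $H$ back to $\mathbb C$ by the projection onto $T$. The fibres are connected, so the components of $\{H>c\}$ in $\mathbb C$ correspond to those in $T$. Put $h=H$ on the components of $\{H>0\}$ made of hills, and $h=-H$ elsewhere.

Take a small flat square, with horizontal and vertical sides, around a point where $Q\ne0$. It is crossed by a generic horizontal trajectory. By (3), $H=|\xi-\xi_0|$ in the square. If the line $\xi=\xi_0$ crosses the square, the colours on its two sides differ. So either $h=\pm(\xi-\xi_0)$, or $h=-|\xi-\xi_0|$ with an upper and a lower sea on the two sides of the line.

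Let $J$ be the closure of the union of the vertical trajectories along which the second case occurs. Its length is $2\pi M(x)<\infty$, so these trajectories join zeros. Zeros off $J$ are removable singularities of $h$. Finally, $2\partial h\sim\pm z^{N-1}$ at infinity, and the sign is $+$ because $h$ is positive towards the hills. Thus $h$ is a landscape with data $x$. ∎

**The homeomorphism of Theorem 2.** By Lemmas 6 and 7 and Proposition 4, all centred landscapes with data $x\in\mathcal K$ have the same polynomial $Q(x)$, and it depends continuously on $x$. Let $t(x)$ be the corresponding parameter.

If $t_{N-1}=0$, then $t(x(h_t))=t$. If $x\in\mathcal K_1$, then by Lemma 5 the landscape of Lemma 7 is $h_{t(x)}$. So $x\mapsto t(x)$ is a continuous bijection $\mathcal K_1\to\{t_{N-1}=0\}$, with inverse $t\mapsto x(h_t)$. It remains to show that it is proper.

Write $\|\cdot\|$ for the sum of the weights. If $M(x)>0$, then $H$ vanishes at a zero of $Q(x)$. So $H\le\|\lambda^*\|$ on the subtree of $T$ spanned by the zeros, and therefore
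$$\sum_Px(P)\le\|\lambda^*\|.\tag{4}$$

Suppose that $x_i\in\mathcal K_1$, that $\|x_i\|\to\infty$, and that $t(x_i)$ is bounded. Pass to a subsequence with $x_i/\|x_i\|\to y\in\mathcal K$. Then $\|y\|=1$ and $M(y)=0$. Since $t_j(\rho x)=\rho^{1-j/N}t_j(x)$, we also have $t(y)=0$.

By (1), $Q(y)=z^{2N-2}$, so its weights $\lambda$ and $\lambda^*$ vanish. Inequality (4) passes to the limit and gives $y=0$, a contradiction.

The map is therefore a homeomorphism, and $Q_t=Q(x(h_t))$ is continuous in $t$. The assertion of Theorem 2 about the regimes follows from the next section. ∎

## 5. The regular cells

The *type* of a landscape is $\tau=(P,E)$, where $P=P(0)$ and $E$ is the set of pairs of adjacent faces. By Lemma 6 it depends only on $\sigma=\operatorname{supp}x$, and we write it $\tau(\sigma)$. Explicitly, $P$ is the coarsest partition in $\sigma$, or the trivial one if there is none. The set $E$ consists of the pairs of blocks joined by a side or by a diagonal of $\sigma$.

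Write $(P,E)\le(P',E')$ if $P$ refines $P'$ and adjacent blocks of $P$ lie in adjacent blocks of $P'$. Then $\sigma\subset\sigma'$ implies $\tau(\sigma)\le\tau(\sigma')$.

A *$\tau$-chord* is a chord joining two adjacent blocks. Every side is a $\tau$-chord. We will use the following fact.

**(∗)** *No $\tau$-chord splits a block of $P$, or the union of two adjacent blocks.*

Indeed, in a landscape of type $\tau$, the chord can be drawn as a line through its two faces that crosses their common edge. Any other face is connected and misses this line. The same holds for two other adjacent faces together with their common edge.

**Lemma 8.** *We have $t\in\mathcal O_q$ if and only if $h_t$ has*

- *distinct lands $L_0\ni\alpha,\ L_1,\dots,L_{q-1},\ L_q\ni\beta$, and*
- *for $1\le k\le q$, an upper sea $F_k^+$ and a lower sea $F_k^-$ that are adjacent to each other and to both $L_{k-1}$ and $L_k$.*

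*In that case these faces are unique. The seas $F_k^\pm$ border $J_k$, and the $L_k$ contain the successive components of $\Gamma\setminus J_t$ for any contour $\Gamma$ as in the definition of $\mathcal O_q$.*

*Proof.* By (L3), the three corners at a simple zero on $X$ have the three different colours. So such a zero touches exactly one land and lies on exactly one edge of $J_t$.

Suppose that $t\in\mathcal O_q$, and define the faces as in the last sentence of the lemma. The required adjacencies are seen at $a_k$ and $b_k$. On a generic horizontal trajectory through $J_k$, we have $h_t<0$ except at the crossing point. It therefore meets no land and crosses $\Gamma$ exactly once. Hence
$$\text{this trajectory separates }L_0,\dots,L_{k-1}\text{ from }L_k,\dots,L_q.\tag{5}$$
In particular, the lands are distinct.

For the converse, consider three pairwise adjacent faces and choose a common edge for each pair. Draw a Jordan curve through the three faces that crosses $X$ exactly three times, once on each chosen edge. The part of $X$ inside the curve is a forest with three leaves, whose other vertices have degree at least three. So it is a tripod, and the three edges meet at a simple zero.

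Now choose an edge $J_k$ between $F_k^+$ and $F_k^-$. By the previous paragraph, it ends at a simple zero $a_k$ touching $L_{k-1}$ and at a simple zero $b_k$ touching $L_k$. Since the lands are distinct, $a_k\ne b_k$ and the edges $J_k$ are distinct. Their closures are disjoint by the first paragraph.

Join these edges, and continue to infinity, by arcs in $L_0,\dots,L_q$. This gives a contour $\Gamma$ with $h_t>0$ off the chosen cuts. If $J_t$ had another edge, a generic horizontal trajectory through it would join an upper valley to a lower valley without meeting $\Gamma$. That is impossible, so $t\in\mathcal O_q$.

Finally, form the graph whose edges are the cuts and whose vertices are the lands at their ends. It is the path $L_0,\dots,L_q$, and it depends only on $h_t$. This gives uniqueness. ∎

The order of the cuts is thus intrinsic. So are the gap periods, because each $L_k$ is simply connected and has a single corner at each of $b_k$ and $a_{k+1}$.

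Let $\mathcal T_q$ be the poset of types satisfying the condition of Lemma 8. Let $\Pi_q$ be the poset of simplices $\sigma$ with $\tau(\sigma)\in\mathcal T_q$. The centred part of $\mathcal O_q$ is the union of the cells indexed by $\Pi_q$. This completes the proof of Theorem 2.

**Lemma 9.** *If $\tau\in\mathcal T_q$ and $\tau\le\tau'$, then $\tau'\in\mathcal T_q$, and the faces $L_k,F_k^\pm$ of $\tau'$ contain those of $\tau$. Hence $\Pi_q$ is upward closed and $\mathcal O_q$ is open.*

*Proof.* Take the blocks of $\tau'$ that contain $L_k$ and $F_k^\pm$. They have the required adjacencies. The chord of the trajectory in (5) is a $\tau'$-chord joining two valleys. By (∗) it splits no land of $\tau'$, so the new lands are still distinct. ∎

**Lemma 10.** *Let $t\in\mathcal O_q$ have data $x$. Then*
$$\delta_k=\sum_{\substack{v\text{ lower valley}\\ s\in L_k\text{ upper hill}}}x(vs)\;-\sum_{\substack{v\text{ upper valley}\\ s\in L_k\text{ lower hill}}}x(vs).\tag{6}$$
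*If $\delta_k\ge0$, then $L_k$ has an upper hill. If $\delta_k\le0$, then $L_k$ has a lower hill. The map $\delta$ is continuous on $\mathcal O_q$.*

*Proof.* Since $\sqrt{Q_t}=2\partial h_t$, the number $\delta_k$ is the flux of $\nabla h_t$ across the $k$-th gap, from the lower side to the upper side. Orient the horizontal trajectories in $L_k$ by increasing $h_t$. The flux is the integral of their signed numbers of crossings with the gap, with respect to transverse measure.

A generic trajectory that meets $L_k$ runs from a valley to a hill of $L_k$. It can meet $\Gamma$ only in this gap. Its signed crossing number is therefore $+1$ if it goes from lower to upper, $-1$ if it goes from upper to lower, and $0$ otherwise. Sides contribute $0$. This proves (6).

If $L_k$ has no lower hill, the second sum in (6) is empty. The first is positive by Lemma 6(ii), because $F_k^-$ is adjacent to $L_k$. So $\delta_k>0$. The other case is symmetric.

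For continuity, let $\sigma\subset\sigma'$ in $\Pi_q$. By (5), a diagonal of $\sigma'$ contributing to (6) lies between the diagonals coming from $J_k$ and those coming from $J_{k+1}$. Conversely, a diagonal in that position that joins a hill to a valley on the opposite side has trajectories which cross the $k$-th gap, so it contributes. For a diagonal of $\sigma$, this condition can be tested with the diagonals of $\sigma$ coming from $J_k$ and $J_{k+1}$. By Lemma 9, these come from the same cuts in $\sigma'$. So the linear formula for $\sigma'$ restricts to the one for $\sigma$. ∎

## 6. Proof of Theorem 1

Put $n=q-1$ and $[n]=\{1,\dots,n\}$. By Theorem 2, radial projection identifies the centred part of $\mathcal O_q$ with the union of the open simplices of $K$ in $\Pi_q$. By (P3), $\mathcal O_q\simeq|\Pi_q|$. We simplify this poset by three homotopy equivalences
$$\Pi_q\longrightarrow\mathcal T_q\longrightarrow\mathcal M\longrightarrow\Sigma,$$
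where $\mathcal M$ and $\Sigma$ are defined below.

### Step 1. From simplices to types

Fix $\tau=(P,E)\in\mathcal T_q$. By (P2), it suffices to show that
$$Y=\{\sigma\in\Pi_q:\tau(\sigma)\le\tau\}$$
is contractible.

Let $\sigma\in Y$. Its partitions refine $P$, and its diagonals are $\tau$-chords. Let $\sigma'=\sigma\cup\{P\}$, and let $\sigma''$ consist of $P$ and the diagonals of $\sigma$. Here and below, $P$ is omitted if it is trivial.

By (∗), $\sigma'$ and $\sigma''$ are simplices. They have the same type, which lies between $\tau(\sigma)$ and $\tau$. So both belong to $Y$, by Lemma 9. Since $\sigma\subset\sigma'\supset\sigma''$, (P1) shows that $Y$ is homotopy equivalent to the image of the retraction $\sigma\mapsto\sigma''$.

Let $\Lambda$ be the poset of all noncrossing sets of $\tau$-diagonals, including the empty set. It is contractible. The image just described is the upward closed subset
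$$\Lambda'=\{S\in\Lambda:\{P\}\cup S\in\Pi_q\}.$$
Say that $S$ *realizes* a pair in $E$ if the two blocks are joined by a side or by a member of $S$. If $S$ realizes all pairs, then $\{P\}\cup S$ has type $\tau$, so $S\in\Lambda'$.

**Claim.** *Let $U\subset\Lambda$ be upward closed and let $\{f,g\}\in E$. Let $U'$ be the set of members of $U$ that realize $\{f,g\}$. Then $U'\hookrightarrow U$ is a homotopy equivalence.*

Apply the claim to each pair in turn, starting once from $\Lambda'$ and once from $\Lambda$. Both sequences end at the poset of sets realizing all pairs. Hence $\Lambda'\simeq\Lambda$ is contractible, as required.

*Proof of the claim.* By (P2), we must show that $\{S'\in U':S'\supset S\}$ is contractible for each $S\in U$. If $S\in U'$, this poset has a least element.

Otherwise, delete from $S'\setminus S$ all diagonals that do not join $f$ to $g$. By (P1), this reduces the poset to the face poset of a simplicial complex $Z$. The simplices of $Z$ are the nonempty noncrossing sets of $f$–$g$ diagonals that cross no member of $S$. We show that $Z$ is a cone.

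The diagonals of $S$ cut the polygon into smaller polygons, which are the vertices of a dual tree. Let $T_f$ be the set of these polygons that have a vertex in $f$. By (∗), a diagonal of $S$ lying between two members of $T_f$ has an endpoint in $f$. So $T_f$ is a subtree, and its edges are exactly the diagonals of $S$ with an endpoint in $f$. Define $T_g$ in the same way.

Suppose that $T_f$ and $T_g$ were disjoint. The first diagonal on the shortest path between them would have no endpoint in $f\cup g$ and would separate $f$ from $g$. This contradicts (∗). On the other hand, the subtrees share no edge, since $S$ does not realize $\{f,g\}$. So they share exactly one polygon $R$.

The vertices of $Z$ are therefore all the chords from $f\cap R$ to $g\cap R$. One of these is a side of the convex hull of $(f\cup g)\cap R$, and it crosses none of the others. So $Z$ is a cone. ∎

### Step 2. From types to markings

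Order the upper and lower arcs from $\alpha$ to $\beta$. For a set $A$ of hills, let $A^\pm$ be its upper and lower parts. A *marking* $\mathfrak a$ consists of

- nonempty sets $A_1,\dots,A_n$ of hills other than $\alpha,\beta$, and
- nonempty sets $B_k^+$ of upper valleys and $B_k^-$ of lower valleys, for $1\le k\le q$.

For each sign, we require the sequence
$$B_1^\pm,\ A_1^\pm,\ B_2^\pm,\ \dots,\ A_n^\pm,\ B_q^\pm$$
to be increasing in the following sense. Any two terms are either equal $B$'s, or the earlier term lies entirely before the later one. Let $\mathcal M$ be the set of markings, ordered by componentwise inclusion.

For $\tau\in\mathcal T_q$, put $\Psi(\tau)=(L_1,\dots,L_n;F_1^\pm,\dots,F_q^\pm)$. This is a marking. Indeed, the seas $F_k^+$ and the parts of the $L_k$ above $\Gamma$ are connected. They are pairwise equal or disjoint, and they touch $\Gamma$ in the stated order. By planarity they reach infinity in that order. The same holds below $\Gamma$. The map $\Psi$ is order-preserving by Lemma 9.

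Given a marking $\mathfrak a$, we construct a simplex $\sigma_{\mathfrak a}$. Let $P_{\mathfrak a}$ have as blocks the $A_k$, the $B_k^\pm$, and singletons. Let $v_k^\pm$ be the first element of $B_k^\pm$. Choose $s_k^\pm\in A_k^\pm$ if this set is nonempty, and otherwise put $s_k^\pm=s_k^\mp$. Put $s_0^\pm=\alpha$ and $s_q^\pm=\beta$. Let $\sigma_{\mathfrak a}$ consist of $P_{\mathfrak a}$ and the diagonals among the chords
$$e_k=v_k^+v_k^-,\qquad s_{k-1}^\pm v_k^\pm,\qquad s_k^\pm v_k^\pm\qquad(1\le k\le q).\tag{7}$$

We check that this is a simplex. The $e_k$ are distinct and do not cross. They cut the polygon into $q+1$ pieces, which contain $\{\alpha\},A_1,\dots,A_n,\{\beta\}$ respectively. In each piece, the remaining chords of (7) either share a vertex or are sides of the convex hexagon with vertices $v_k^\pm,s_k^\pm,v_{k+1}^\pm$. So no two chords cross.

Apart from the $e_j$, every chord in the piece of $A_k$ has an endpoint in $A_k$. So $A_k$ is not split. The arc spanned by $B_k^\pm$ meets no other set of the marking, so $B_k^\pm$ is not split. The same observations show that $P_{\mathfrak a}$ is noncrossing.

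By Lemma 8, $\tau(\sigma_{\mathfrak a})\in\mathcal T_q$ and $\Psi(\tau(\sigma_{\mathfrak a}))=\mathfrak a$. If $\Psi(\tau)\ge\mathfrak a$, then $P_{\mathfrak a}$ refines the partition of $\tau$, and all the chords (7) are $\tau$-chords. So $\tau(\sigma_{\mathfrak a})$ is the least element of $\Psi^{-1}(\mathcal M_{\ge\mathfrak a})$. By (P2), $\Psi$ is a homotopy equivalence.

### Step 3. From markings to signs

Let
$$\Sigma=\{I=(I^+,I^-):\ I^+\cup I^-=[n],\ \ |I^\pm|\le u_\pm\},$$
ordered by inclusion. Define $\chi:\mathcal M\to\Sigma$ by $I^\pm=\{k:A_k^\pm\ne\emptyset\}$.

Fix $I\in\Sigma$. Emptying $A_k^\pm$ for $k\notin I^\pm$ retracts $\chi^{-1}(\Sigma_{\ge I})$ onto $\chi^{-1}(I)$. This is a homotopy equivalence by (P1). The poset $\chi^{-1}(I)$ is the product of an upper and a lower factor. We contract the upper factor; the lower one is treated in the same way.

Label the points of the upper arc $0,1,\dots,2u_+$ in order, so that the valleys are even. Let $r=|I^+|$. The nonempty sets $A_k^+$ divide the $B_k^+$ into $r+1$ consecutive groups. Replace each $B_k^+$ by the union of its group. By (P1), the factor is equivalent to the poset of sequences
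$$C_0<C_1<\dots<C_{2r},$$
where $C_j$ is a nonempty set of labels with the parity of $j$.

This poset is nonempty because $r\le u_+$, and always $\min C_j\ge j$. For $j=0,1,\dots,2r$ in turn, replace $C_j$ first by $C_j\cup\{j\}$ and then by $\{j\}$. Each of the resulting order-preserving maps is comparable with the previous one, and the last is constant. So the factor is contractible. By (P2), $\chi$ is a homotopy equivalence.

Write $\sigma\mapsto I(\sigma)$ for the composite equivalence $\Pi_q\to\Sigma$.

### Step 4. Conclusion

For $I\in\Sigma$, let
$$D_I=\{\delta\in\mathbb R^n:\ \delta_k>0\text{ for }k\notin I^-,\ \ \delta_k<0\text{ for }k\notin I^+\}.$$
These sets are convex and increase with $I$. Their union is $D_q$. By Lemma 10, $\delta$ maps the cell of $\sigma$ into $D_{I(\sigma)}$.

**Proof of (a).** Openness is Lemma 9, and we have just seen that the image lies in $\Delta_q\times D_q$. This set is nonempty because $n\le u_++u_-$.

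Given $(m,\delta)\in\Delta_q\times D_q$, put $I^\pm=\{k:\pm\delta_k\ge0\}$. By Step 3 there is a marking $\mathfrak a$ with $\chi(\mathfrak a)=I$. In $\sigma_{\mathfrak a}$, give $e_k$ the weight $2\pi m_k$.

If $\delta_k=0$, no chord of (7) contributes to (6). Otherwise one or two diagonals contribute, with the sign of $\delta_k$, and we give them positive weights with sum $|\delta_k|$. Give the other vertices of $\sigma_{\mathfrak a}$ arbitrary positive weights. By Lemmas 6(ii) and 10, the resulting point of $\mathcal K_1$ has the prescribed masses and gap periods.

**Proof of (b).** Let $C\subset[-1,1]^n$ be the set of points with at least $n-u_-$ coordinates equal to $1$ and at least $n-u_+$ coordinates equal to $-1$. It is a union of faces of the cube, and its face poset is $\Sigma$. The face corresponding to $I$ is given by $\delta_k=1$ for $k\notin I^-$ and $\delta_k=-1$ for $k\notin I^+$. This face lies in $D_I$. Barycentric subdivision identifies $|\Sigma|$ with $C$.

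For $\delta\in D_q$, let $\varepsilon(\delta)$ be the largest $\varepsilon\in(0,1]$ such that at least $n-u_-$ coordinates are $\ge\varepsilon$ and at least $n-u_+$ are $\le-\varepsilon$. This is a continuous function. Divide $\delta$ by $\varepsilon(\delta)$ and truncate its coordinates to $[-1,1]$. This retracts $D_q$ onto $C$ and preserves the sign of every coordinate. So the straight-line homotopy is a deformation retraction.

It follows that the composite $|\Pi_q|\to|\Sigma|=C\subset D_q$ is a homotopy equivalence. Consider the open simplex of a chain $\sigma_0\subset\dots\subset\sigma_r$ in $|\Pi_q|$. It lies in the cell of $\sigma_r$. Both this composite and $\delta$ map it into the convex set $D_{I(\sigma_r)}$. So the two maps are homotopic in $D_q$ along straight lines. By (P3), $\delta:\mathcal O_q\to D_q$ is a homotopy equivalence.

**Proof of (c).** Let $\mathcal B=\{S\subset[n]:n-u_-\le|S|\le u_+\}$, and map $\Sigma\to\mathcal B$ by $I\mapsto I^+$. The fibre $\{I:I^+\subset S\}$ is contracted by
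$$I\ \le\ (S,I^-)\ \ge\ (S,[n]\setminus S).$$
So $\mathcal O_q\simeq|\mathcal B|$. If $n\le u_+$, then $\mathcal B$ has a greatest element. If $n\le u_-$, it has a least element. In both cases it is contractible.

Otherwise $\mathcal B$ is the rank-selected subposet of the Boolean lattice with rank set $R=\{n-u_-,\dots,u_+\}\subset[n-1]$. Such a poset is shellable. It is homotopy equivalent to a wedge of spheres of dimension $|R|-1$, one for each permutation of $[n]$ with descent set $R$ ([Bj]; [Sta, §3.13]). Here $|R|-1=N-1-q$. Every subset of $[n-1]$ is a descent set, so $\kappa\ge1$.

**Proof of (d).** Let $q=N-1$, so that $n=u_++u_-$. Then $\Sigma$ consists of the $\binom{n}{u_+}$ decompositions of $[n]$ into disjoint sets with $|I^\pm|=u_\pm$. The set $D_q$ is the disjoint union of the corresponding open orthants $D_I$.

In Step 3 we must have $C_j=\{j\}$ for all $j$. So each $I$ comes from exactly one marking $\mathfrak a$. Its sets are singletons and cover $\Omega\setminus\{\alpha,\beta\}$. A simplex $\sigma\in\Pi_q$ with this marking therefore has only singleton faces. By Lemma 8 it contains all the diagonals in (7).

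These are the $N-1$ diagonals $e_k$ and one diagonal for each of the $N-2$ gaps. They number $2N-3$, so they triangulate the polygon, and $\sigma=\sigma_{\mathfrak a}$. Their weights are $2\pi m_k$ and $|\delta_k|$. Theorem 2 now gives (d). ∎

## 7. Proof of Theorem 3

**If all zeros of $Q_t$ on $X$ are simple, then $t$ is regular.** In this case each vertex of $X$ lies on one edge of $J_t$ and touches one land. So $J_t$ consists of disjoint arcs, and distinct lands have disjoint closures.

Let $\Gamma$ be a maximizing contour. Each component of $\Gamma\setminus J_t$ lies in $\{h_t\ge0\}\setminus J_t$, and hence in the closure of a single land. These lands are distinct by the argument for (5). They are the lands at the ends of the successive cuts, so Lemma 8 applies.

Thus, at a singular parameter, $Q_t$ has a multiple zero on $X$.

**Period coordinates.** We recall a standard argument. Fix multiplicities $\nu_1,\dots,\nu_r$ with sum $2N-2$. Consider the polynomials $Q=\prod(z-z_j)^{\nu_j}$ with distinct $z_j$ and $z_1=0$. Locally, choose arcs from $z_1$ to the other zeros that are disjoint except at $z_1$. Put $w_j=\int_{z_1}^{z_j}\sqrt Q\,dz$ along them. We claim that $w_2,\dots,w_r$ are local holomorphic coordinates.

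Suppose that a tangent vector has $\dot w_j=0$ for all $j$. Put $\eta=\dot Q\,dz/(2\sqrt Q)$. The integral of $\eta$ along any path between zeros is an integer combination of the $\dot w_j$, so it vanishes. Hence
$$\varphi(z)=\frac1{\sqrt{Q(z)}}\int_{z_1}^z\eta$$
is single-valued. It tends to $-\dot z_j$ at $z_j$ and is bounded at infinity. So it is constant, and $\dot z_j=\dot z_1=0$ for all $j$. This proves the claim.

**The count.** Translate $Q_t$ so that $z_1=0$ is a zero of odd order. Then $z_1\in X$. Suppose that $k$ of the $r$ distinct zeros lie on $X$.

Along any path, $|\operatorname{Re}\int_{z_1}^z\sqrt Q\,dz|=H(z)$. So $\operatorname{Re}w_j=0$ for $k-1$ of the indices $j\ge2$. The integral of $\sqrt Q$ around a large circle is an integer combination of the $w_j$. It equals $\pm4\pi i$, because the mass is $1$. This is a nontrivial affine equation in the $\operatorname{Im}w_j$.

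Restoring the translation, these polynomials $Q_t$ lie in countably many real-analytic manifolds of dimension
$$2+2(r-1)-(k-1)-1=2r-k.$$
Zeros off $X$ have even order. If some zero on $X$ is multiple, then
$$2N-2\ge2(r-k)+k+1,$$
so $2r-k\le2N-3$. Since $t$ is a polynomial function of $Q_t$, the singular set has Hausdorff dimension at most $2N-3$.

For the reverse inequality, take balls of equal radius in $\mathcal O_1$ and $\mathcal O_2$. The regimes are disjoint and open, so each of the parallel segments joining corresponding points of the balls contains a singular point. An orthogonal projection of the singular set therefore contains a ball of dimension $2N-3$. ∎

## References

[AW] T. K.-K. Au, T. Y.-H. Wan, *Prescribed horizontal and vertical trees problem of quadratic differentials*, Commun. Contemp. Math. 8 (2006), 381–399.

[BBDY] A. Barhoumi, P. Bleher, A. Deaño, M. Yattselev, *Investigation of the two-cut phase region in the complex cubic ensemble of random matrices*, arXiv:2201.12871.

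[BBGMT] M. Bertola, P. Bleher, R. Gharakhloo, K. T-R McLaughlin, A. Tovbis, *Openness of regular regimes of complex random matrix models*, arXiv:2203.11348.

[BDY] P. Bleher, A. Deaño, M. Yattselev, *Topological expansion in the complex cubic log-gas model. One-cut case*, arXiv:1606.04303.

[Be] M. Bertola, *Boutroux curves with external field: equilibrium measures without a minimization problem*, arXiv:0705.3062.

[BGM] P. Bleher, R. Gharakhloo, K. T-R McLaughlin, *Phase diagram and topological expansion in the complex quartic random matrix model*, arXiv:2112.09412.

[Bj] A. Björner, *Shellable and Cohen–Macaulay partially ordered sets*, Trans. Amer. Math. Soc. 260 (1980), 159–183.

[BM] M. Bertola, M. Y. Mo, *Commuting difference operators, spinor bundles and the asymptotics of orthogonal polynomials with respect to varying complex weights*, arXiv:math-ph/0605043.

[BT] M. Bertola, A. Tovbis, *On asymptotic regimes of orthogonal polynomials with complex varying quartic exponential weight*, SIGMA 12 (2016), 118.

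[DGT] K. Dias, S. Gupta, M. Trnkova, *Quadratic differentials, measured foliations and metric graphs on punctured surfaces*, arXiv:1803.09198.

[DM] M. Dougherty, J. McCammond, *Geometric combinatorics of polynomials II: polynomials and cell structures*, arXiv:2410.03047.

[GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992), 165–246.

[KM] A. Kuijlaars, K. T-R McLaughlin, *Generic behavior of the density of states in random matrix theory and equilibrium problems in the presence of real analytic external fields*, Comm. Pure Appl. Math. 53 (2000), 736–785.

[KS] A. Kuijlaars, G. Silva, *S-curves in polynomial external fields*, J. Approx. Theory 191 (2015), 1–37.

[MSS] J. Martin, D. Savitt, T. Singer, *Harmonic algebraic curves and noncrossing partitions*, arXiv:math/0511248.

[Qu] D. Quillen, *Homotopy properties of the poset of nontrivial p-subgroups of a group*, Adv. Math. 28 (1978), 101–128.

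[Sta] R. Stanley, *Enumerative Combinatorics*, vol. 1, 2nd ed., Cambridge University Press, 2012.

[Str] K. Strebel, *Quadratic Differentials*, Springer, 1984.
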